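\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\AC}{\mathsf{AC}^0}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loss}{loss}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Bounded Independence in Adaptive Local Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An $\ell$-local decision tree queries arbitrary functions of $\ell$ input bits. Golovnev and Gurumukhani proposed these trees as a route to super-linear circuit lower bounds. They proved that sumset dispersers need depth $n-o(n)$ when the queries are oblivious, and asked whether this survives adaptivity.

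We show that it does not, and that the obstruction applies to every argument that uses only bounded independence. For every $\ell$, there is a $\poly(n)$-wise independent family of functions computed by $\ell$-local trees with two rounds of queries and depth
\[
(n/\ell)\cdot 2^{O((\log\log n)^3)}.
\]
This is within a factor $n^{o(1)}$ of the depth needed to read the input. Consequently, some sumset extractors for logarithmic entropy have such trees, and no $\AC^0$-natural proof can give a larger lower bound. The construction uses quantum-proof extractors to choose the sets of variables that the queries read.

We also prove that the trace of the finite-field inverse requires adaptive depth $\Omega((n/\ell)\log^2\ell)$, even on average. The best previous bound was $\Omega((n/\ell)\log\ell)$. Our bound also holds for almost every member of any $\ell$-wise independent family, so the cost of polynomial independence is determined up to a quasi-polylogarithmic factor.
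\end{abstract}

\section{Introduction}

It is a long-standing problem to find a polynomial-time computable function with no circuits of linear size and logarithmic depth. Valiant~\cite{Val77} reduced this problem to lower bounds for much shallower computation. Golovnev and Gurumukhani~\cite{GG26} observed that his reduction lands in a particularly simple model. An \emph{$\ell$-local decision tree} is a decision tree whose nodes query Boolean functions of at most $\ell$ of the $n$ input bits. An explicit function that needs depth $\omega(n/\log\log n)$ for $\ell=n^\eps$ would solve the problem.

A tree is \emph{oblivious} if its queries are fixed in advance. For oblivious trees, \cite{GG26} went well past the required bound: every sumset disperser for entropy $O(\log n)$ needs depth $n-o(n)$ when $\ell=o(\sqrt{n/\log n})$. Explicit dispersers of this kind are known~\cite{Li23}. Adaptivity was therefore the only remaining obstacle, and the main question of~\cite{GG26} is whether the bound extends to adaptive trees.

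We show that a second round of queries already removes almost all of this hardness. Two-round trees of nearly minimal depth can compute functions that look perfectly random on any polynomial number of inputs. We complement this with the strongest lower bound known for adaptive trees.

A function that depends on all its variables needs depth $n/\ell$. As in~\cite{GG26}, we call the ratio of the depth to $n/\ell$ the \emph{overhead}.

\subsection{Prior and related work}

\paragraph{Lower bounds against adaptive trees.}
When the model was proposed in~\cite{GG26}, the bounds recorded there had constant overhead. Li and Zhong~\cite{LZ26a} then showed that sumset dispersers need depth $\Omega((n/\ell)\log\ell)$ for growing $\ell\le n^{1-\delta}$. They also obtained correlation $2^{-\Omega(n/\sqrt\ell)}$ against trees of overhead $c\log\ell/\log\log\ell$, for a small constant $c$. The recent advances on depth-three circuits~\cite{OAI26,LZ26b} reach size $2^{\Omega(\sqrt{n\log n})}$, which again corresponds to logarithmic overhead. For the related model of circuits with arbitrary gates of fan-in $2n/3$, Hrube\v{s} and Rao~\cite{HR15} proved a size bound of $\Omega(\log^2 n)$ using the multiparty method of Babai, Nisan and Szegedy~\cite{BNS92}.

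\paragraph{Limits of lower bound methods.}
Li and Zhong~\cite{LZ26a} gave non-malleable affine extractors for entropy $o(n)$ with shallow adaptive trees whose queries are quadratic polynomials. Those queries are not local. Loff, Sherif, Talebanfard and Ugazio~\cite{LSTU26} proved an unconditional barrier for $\AC^0$-natural proofs against constant-depth circuits. We know of no earlier barrier for local decision trees.

\paragraph{Highly independent hashing.}
Siegel~\cite{Sie04} obtained high independence by adding up entries of random tables, with addresses given by an expander; see also Thorup~\cite{Tho13}. We use this idea in our last step. The difficulty here is that each address may depend on only $\ell$ input bits and on a short common string.

\subsection{Our results}

A \emph{two-round} tree first asks a fixed list of queries. It then asks a second list, whose functions may depend on the first answers but whose sets of variables are fixed. A distribution over functions is \emph{$t$-wise independent} if its values on any $t$ distinct inputs are independent and uniform.

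\paragraph{Bounded independence.}
Our main result is the following.

\begin{maintheorem}\label{thm:main}
There is a constant $c$ such that, for all $n\ge16$, $1\le\ell\le n$, $t\ge4$ and $m\ge1$, there is a $t$-wise independent distribution over functions $\zo^n\to\zo^m$, each computed by a two-round $\ell$-local decision tree of depth at most
\[
\frac n\ell\cdot(\log t)^c\cdot 2^{c(\log\log n)^3}+cm .
\]
\end{maintheorem}

Take $m=1$ and $\ell=n^\eps$. The depth is $n^{1-\eps+o(1)}$ for $t=\poly(n)$. It stays below $n^{1-\eps/2}$ even for $t=2^{n^\delta}$, where $\delta>0$ depends on $\eps$. So any proof of the lower bound that Valiant's reduction asks for must fail for some $2^{n^\delta}$-wise independent family.

\paragraph{Dispersers and extractors.}
The properties used in the single-output lower bounds of~\cite{GG26} follow from polynomial independence. Definitions appear in Section~\ref{sec:prelim}.

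\begin{maintheorem}\label{thm:ext}
Fix $0<\eps<1/2$. The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] For every $1\le\ell\le n$, some two-round $\ell$-local tree of depth $(n/\ell)\cdot2^{O((\log\log n)^3)}$ computes a function that is both a sumset extractor with error $\eps$ for entropy $4\log n+O_\eps(1)$, and a directional affine disperser for dimension $\lceil2\log n\rceil$.
\item[(b)] There are constants $\ell$ and $C$, depending only on $\eps$, such that some two-round $\ell$-local tree of depth at most $\eps n$ computes a sumset extractor with error $\eps$ for entropy $C\log n$.
\end{enumerate}
\end{maintheorem}

For example, let $\ell=n^{0.49}$. The function in (a) needs depth $n-o(n)$ with one round, by~\cite{GG26}, and has depth $n^{0.51+o(1)}$ with two. Our functions are not explicit, and we do not claim that the particular disperser of~\cite{Li23} is easy. The theorem shows that being a disperser cannot be the reason it is hard.

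\paragraph{An explicit lower bound.}
Identify $\zo^n$ with $\F_{2^n}$ through a basis over $\F_2$, and set $0^{-1}=0$. The function $\Tr(x^{-1})$ is computable in polynomial time.

\begin{maintheorem}\label{thm:lower}
There are constants $c_0>0$ and $\ell_0$ such that the following holds for $\ell_0\le\ell\le n/8$. Let $f(x)=\Tr(x^{-1})$. Every adaptive $\ell$-local decision tree $T$ of depth at most $c_0(n/\ell)\log^2\ell$ satisfies
\[
\bigl|\E_x(-1)^{f(x)+T(x)}\bigr|\le2^{-n/(8\sqrt\ell)} .
\]
The same conclusion holds with probability at least $1-2^{-n/2}$ for a function $f$ drawn from any $\ell$-wise independent distribution.
\end{maintheorem}

This improves both the worst-case and the average-case bounds of~\cite{LZ26a} for growing $\ell$. Together, Theorems~\ref{thm:main} and~\ref{thm:lower} show that, for $n^{\Omega(1)}\le\ell\le n/8$ and $n\le t\le\poly(n)$, the least overhead of a $t$-wise independent family lies between
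\[
\Omega(\log^2n)\qquad\text{and}\qquad2^{O((\log\log n)^3)}.
\]
We do not obtain a new lower bound for general or log-depth circuits.

\subsection{Proof overview}

\subsubsection{Bounded independence in two rounds}

Let $t=\poly(n)$ and $m=1$. We choose $K\approx n/\ell$ sets $S_1,\dots,S_K$ of about $\ell$ coordinates each, called \emph{views}. In this overview, $\approx$ hides quasi-polylogarithmic factors. The first round computes a local map $H$ with $\approx K$ output bits. The second round evaluates
\[
F(x)=\sum_j\tau_j(H(x),x_{S_j})\pmod 2,
\]
where the $\tau_j$ are random tables. This function is $t$-wise independent if every set of at most $t$ inputs has a member that uses some table entry alone. So we want the views to be nearly injective on every small set inside a fiber of $H$. We choose $H$ at random and take a union bound over minimal counterexamples. There are two obstacles.

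\paragraph{Too many sets.}
There are about $2^{nN}$ sets of size $N$, while a hash with $\approx K$ bits is constant on one of them with probability at least $2^{-\approx KN}$. We show that minimal counterexamples are far fewer. In such a set $X$, each view partitions $X$ into classes of points that look the same. Writing down all these partitions costs only $KN\log N$ bits. Coordinate $i$, viewed as a function on $X$, is constant on the classes of every view that contains $i$. It therefore lies in an intersection of subspaces of $\mathbb R^X$, and it remains to bound the total dimension of these $n$ intersections.

Minimality implies that the average of the projections onto the subspaces has a spectral gap. We need views for which this gap forces the total dimension to be $\approx KN$. A union bound over the choice of views is too weak, because the subspaces are chosen afterwards and have long descriptions. If the projections commuted, an ordinary seeded extractor would give the right views. They need not commute, so we use an extractor that is secure against \emph{quantum} side information.

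\paragraph{Translations.}
Every translate of a counterexample is a counterexample. This contributes a factor $2^n$, which is fatal for small $N$. We remove it by building $H$ from random homogeneous polynomials of every degree up to $\log t$. Translation does not change the top-degree part of a polynomial. Hence each degree imposes conditions that do not depend on the translate. Summed over all degrees, there are as many such conditions as a truly random function would impose on a single translate.

\subsubsection{The explicit lower bound}

Fix a leaf of the tree. We split the queries on its path into $O(\log\ell)$ groups, each of which ignores at least $n/(2\ell^{1/12})$ coordinates. A group can hold $\Omega((n/\ell)\log\ell)$ queries, which accounts for the second logarithm. The leaf is then a cylinder intersection, and the Cauchy--Schwarz argument of~\cite{BNS92} reduces the problem to the bias of a high-order derivative of $f$. Choosing the coordinates from the whole path follows~\cite{LZ26a}, and the use of logarithmically many groups follows~\cite{BNS92,HR15}.

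\paragraph{Organization.}
Section~\ref{sec:conn} gives the consequences for circuit lower bounds, and Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:indep} proves Theorem~\ref{thm:main}, using the views constructed in Section~\ref{sec:disp}. Sections~\ref{sec:ext} and~\ref{sec:lower} prove Theorems~\ref{thm:ext} and~\ref{thm:lower}. Section~\ref{sec:open} lists open problems.

\section{Connections to circuit lower bounds}\label{sec:conn}

\subsection{Valiant's model}

In Valiant's model, as formulated in~\cite{GG26}, each intermediate bit is a function of the earlier intermediate bits and of $\ell$ fixed input bits. A two-round tree of depth $d$ is such a computation with $d$ intermediate bits. Thus our upper bounds hold already in this model.

Valiant's reduction has two targets. The first, for log-depth circuits, is depth $\omega(n/\log\log n)$ at $\ell=n^\eps$. Theorem~\ref{thm:main} shows that bounded independence does not imply it. The second, for series-parallel circuits, is depth $\Omega(n)$ for some $\ell=\omega(1)$. Here we prove less. By Theorem~\ref{thm:ext}(b), with $\eps$ tending to zero slowly, sumset extraction at any given entropy $\omega(\log n)$ does not imply it.

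\subsection{Natural proofs}

A property of $n$-bit Boolean functions is \emph{$\AC^0$-natural} if it is decided from the truth table by constant-depth circuits of size $2^{O(n)}$, and holds for a $2^{-O(n)}$ fraction of all functions.

\begin{corollary}
For every $\AC^0$-natural property, all large $n$, and every $1\le\ell\le n$, some function with the property has a two-round $\ell$-local tree of depth $(n/\ell)\cdot2^{O((\log\log n)^3)}$.
\end{corollary}
\begin{proof}
Braverman~\cite{Bra10} showed that $(\log(M/\eta))^{O(h^2)}$-wise independence fools circuits of size $M$ and depth $h$ with error $\eta$. Take $\eta$ to be half the density of the property. Then $\poly(n)$-wise independence suffices, and the distribution of Theorem~\ref{thm:main} has the property with positive probability.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and addition of strings is over $\F_2$. For $X\subseteq\zo^n$ and $S\subseteq[n]$, let $X_S=\{x_S:x\in X\}$. A map is \emph{$\ell$-local} if each output bit depends on at most $\ell$ input bits. A \emph{fiber} of a map is the preimage of a point. For Hermitian operators, $A\preceq B$ means that $B-A$ is positive semidefinite.

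\subsection{Extractors and dispersers}

A function $f\colon\zo^n\to\zo$ is a \emph{sumset extractor} with error $\eps$ for entropy $k$ if $f(\mathbf X_1+\mathbf X_2)$ is $\eps$-close to uniform whenever $\mathbf X_1,\mathbf X_2$ are independent and have min-entropy at least $k$. If $\eps<1/2$, then $f$ is nonconstant on every such source, so it is a \emph{sumset disperser}. The function $f$ is a \emph{directional affine disperser} for dimension $k$ if, for every $a\ne0$, the function $f(x)+f(x+a)$ is nonconstant on every affine subspace of dimension $k$.

De, Portmann, Vidick and Renner proved that Trevisan's extractor is quantum-proof, with seed length $O(\log^3\nu)$ and entropy loss $O(\log\nu)$ on inputs of length $\nu$. We state the consequence we need in terms of matrices.

\begin{theorem}[{\cite[Table~1 and Section~5]{DPVR12}}]\label{thm:dpvr}
For all $\nu\ge2$ and $1\le\mu\le\nu$ there are $\sigma=O(\log^3\nu)$, $\kappa=\mu+O(\log\nu)$ and $\Ext\colon\zo^\nu\times\zo^\sigma\to\zo^\mu$ with the following property. Let $(\rho_i)_{i\in\zo^\nu}$ be positive semidefinite matrices, of any common finite dimension, with $\sum_i\tr\rho_i=1$. Suppose that $\rho_i\preceq2^{-\kappa}\omega$ for all $i$, for some positive semidefinite $\omega$ of trace one. Then for all matrices $0\preceq\Pi_v\preceq I$, $v\in\zo^\mu$,
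\[
\sum_i\E_y\tr\bigl(\rho_i\Pi_{\Ext(i,y)}\bigr)\le\sum_i\E_v\tr(\rho_i\Pi_v)+\frac14 ,
\]
where $y$ and $v$ are uniform.
\end{theorem}

The hypothesis says that the index $i$ has conditional min-entropy at least $\kappa$ given the quantum system. The conclusion is the trace-distance guarantee, applied to the test $\sum_v|v\rangle\langle v|\otimes\Pi_v$.

\subsection{Expansion}

We use two standard facts. First, for all $K$ and $0<\lambda<1$ there is a regular multigraph on $K$ vertices, of degree $(2/\lambda)^{O(1)}$, whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value. It is a power of a constant-degree expander~\cite{HLW06}. We call it a \emph{$\lambda$-expander}. The second fact is Cheeger's inequality.

\begin{lemma}[\cite{SJ89}]\label{lem:cheeger}
Let $M$ be a symmetric stochastic matrix on a set $X$. Suppose that $\sum_{x\in Y,\,x'\notin Y}M(x,x')\ge\Phi|Y|$ whenever $|Y|\le|X|/2$. Then the second largest eigenvalue of $M$ is at most $1-\Phi^2/2$.
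\end{lemma}

\subsection{Codes}

\begin{lemma}\label{lem:codes}
\begin{enumerate}
\item[(a)] If $n\ge2$ and $W\ge n/\ell$, there is an $\ell$-local linear map on $\zo^n$ with $\lceil12W\ln n\rceil$ outputs whose kernel has no nonzero vector of weight at most $W$.
\item[(b)] For every $\eps>0$ there are $\ell_1$ and $\delta_1>0$ such that, for all large $n$, some $\ell_1$-local linear map on $\zo^n$ with at most $\eps n$ outputs has no nonzero kernel vector of weight at most $\delta_1n$.
\item[(c)] If $n'\ge6m$, there is $G\in\F_2^{m\times n'}$ such that $u^{\mathsf T}G$ has weight greater than $n'/4$ for all $u\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) is the existence of good low-density parity-check codes~\cite{Gal63}, and (c) is the Gilbert--Varshamov bound. For (a), let each output be a uniformly random linear combination of $\ell$ independently sampled coordinates. On a vector of weight $1\le w\le W$, one output is nonzero with probability
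\[
\tfrac12\bigl(1-(1-w/n)^\ell\bigr)\ge\tfrac14\min\{1,w\ell/n\}\ge w/(4W).
\]
So the vector lies in the kernel with probability at most $n^{-3w}$. There are at most $n^w$ vectors of weight $w$, and $\sum_{w\ge1}n^{-2w}<1$.
\end{proof}

\section{Bounded independence in two rounds}\label{sec:indep}

The views are described by the sets $T_i$ of views that contain coordinate $i$. We need the following property.

\begin{definition}[Subspace disperser]
Sets $T_1,\dots,T_n\subseteq[K]$ form a \emph{$(\gamma,W)$-subspace disperser} if the following holds for every finite-dimensional real inner product space $V$ and all subspaces $V_1,\dots,V_K$, with orthogonal projections $P_1,\dots,P_K$:
\[
\frac1K\sum_{j}P_j\preceq(1-\gamma)I\qquad\Longrightarrow\qquad\sum_{i=1}^n\dim\bigcap_{j\in T_i}V_j\le W\dim V .
\]
Its \emph{degree} is $\max_i|T_i|$.
\end{definition}

When $\dim V=1$, this is the usual definition of a disperser graph. In Section~\ref{sec:disp} we prove the following.

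\begin{theorem}\label{thm:disp}
Let $n\ge16$, $2\le K\le n$ and $0<\gamma<1$.
\begin{enumerate}
\item[(a)] For every $0<\delta<1$, there is a $(\gamma,\delta n)$-subspace disperser of degree $(2/(\gamma\delta))^{O(1)}$.
\item[(b)] If $K$ is a power of two, there is a $(\gamma,K(\log n)^{O(1)})$-subspace disperser of degree at most $(2/\gamma)^{O(1)}\cdot2^{O((\log\log n)^3)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Technical version of Theorem~\ref{thm:main}]\label{thm:tech}
Let $t\ge4$ and $\gamma=1/(1024\log^2t)$. Let $T_1,\dots,T_n\subseteq[K]$ be a $(\gamma,W)$-subspace disperser of degree at most $D$, and let $\ell\ge2nD/K$. Let $H_0$ be an $\ell$-local linear map on $\zo^n$ with $d_0$ outputs whose kernel has no nonzero vector of weight at most $W$. Then, for every $m$, there is a $t$-wise independent distribution over functions $\zo^n\to\zo^m$, each computed by a two-round $\ell$-local tree of depth
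\[
d_0+O\bigl((K\log t+W)\log t+m\bigr).
\]
\end{theorem}

We first derive Theorem~\ref{thm:main} and a version for constant locality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=(\log t)^{O(1)}2^{O((\log\log n)^3)}$ be the degree bound of Theorem~\ref{thm:disp}(b) for the above $\gamma$. If $\ell<4D$, then for large $c$ the claimed depth is at least $n$. In this case we read the whole input and output a uniformly random function of it.

Otherwise, let $K$ be the power of two with $2nD/\ell\le K<4nD/\ell$. Then $2\le K\le n$. Theorem~\ref{thm:disp}(b) gives a subspace disperser with $W=K(\log n)^{O(1)}$, and we may assume $W\ge K\ge n/\ell$. Lemma~\ref{lem:codes}(a) gives $H_0$ with $d_0=O(W\log n)$. By Theorem~\ref{thm:tech}, the depth is $K(\log n)^{O(1)}\log^2t+O(m)$, as required.
\end{proof}

\begin{corollary}\label{cor:const}
There is an absolute constant $c_1\ge1$ with the following property. For every $\eps>0$ and $t$, there is an $\ell$ such that, for all large $n$ and all $m$, some $t$-wise independent distribution over functions $\zo^n\to\zo^m$ is computed by two-round $\ell$-local trees of depth at most $\eps n+c_1m$.
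\end{corollary}
\begin{proof}
Assume $t\ge4$. Take $H_0,\ell_1,\delta_1$ from Lemma~\ref{lem:codes}(b), with $\eps/2$ in place of $\eps$. Choose a constant $0<\delta\le\delta_1$ so small that, for $K=\lceil\delta n\rceil$ and $W=\delta n$, the term $O((K\log t+W)\log t)$ is at most $\eps n/2$. Theorem~\ref{thm:disp}(a) gives a subspace disperser of constant degree $D$. Apply Theorem~\ref{thm:tech} with $\ell=\max\{\ell_1,\lceil2D/\delta\rceil\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}

Let $S_j=\{i:j\in T_i\}$ and $J=\{j:|S_j|\le\ell\}$. Since $\sum_j|S_j|\le nD\le K\ell/2$, we have $|J|\ge K/2$. We only use the views in $J$, and $\E_j$ denotes the average over $J$. The theorem rests on the following lemma.

\begin{lemma}[Fibers expand]\label{lem:fibers}
There is an $\ell$-local map $H$ with $d_0+O((K\log t+W)\log t)$ outputs such that every set $X$ of size at most $t$ inside a fiber of $H$ satisfies
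\[
\E_j|X_{S_j}|\ge\tfrac78|X| .
\]
\end{lemma}

For a nonempty $X\subseteq\zo^n$, define
\[
\loss(X)=|X|-\E_j|X_{S_j}|,\qquad\theta=\frac1{8\log t}.
\]
Note that $\gamma=\theta^2/16$. Call $X$ \emph{bad} if $\loss(X)>\theta|X|\log|X|$. Call it \emph{critical} if it is bad, has size at most $t$, and has no bad nonempty proper subset. Both notions are invariant under translation, and singletons are not bad. A set of size at most $t$ that is not bad has loss at most $|X|/8$. It therefore suffices to find $H$ with no critical set inside a fiber. Passing to a minimal set to gain expansion is a familiar device; see, for example,~\cite{KS96}.

\begin{lemma}[Critical sets are few]\label{lem:count}
For $2\le N\le t$, at most $2^{N(K\log t+W)}$ critical sets of size $N$ contain $0$. The two points of a critical set of size two differ in at most $W$ coordinates.
\end{lemma}
\begin{proof}
Let $X$ be critical and $|X|=N$. Each $j\in J$ partitions $X$ into \emph{$j$-classes}, according to the value of $x_{S_j}$.

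\emph{A spectral gap.} Let $Y\subseteq X$ have size $1\le y\le N/2$, and let $Z=X\setminus Y$ have size $z$. The number of $j$-classes that meet both $Y$ and $Z$ is $|Y_{S_j}|+|Z_{S_j}|-|X_{S_j}|$. Since neither $Y$ nor $Z$ is bad, the average of this number is
\[
\loss(X)-\loss(Y)-\loss(Z)>\theta\Bigl(y\log\frac Ny+z\log\frac Nz\Bigr)\ge\theta y .
\]
Consider the Markov chain on $X$ that picks a uniform $j\in J$ and moves to a uniform point of the current $j$-class. Its transition matrix $M$ is symmetric. A $j$-class with $a\ge1$ points in $Y$ and $a'\ge1$ points in $Z$ carries flow $aa'/(a+a')\ge1/2$ from $Y$ to $Z$. So Lemma~\ref{lem:cheeger} applies with $\Phi=\theta/2$, and the second eigenvalue of $M$ is at most $1-\theta^2/8$.

Let $V$ be the space of real functions on $X$ with sum zero. For $j\in J$, let $V_j\subseteq V$ consist of the functions that are constant on $j$-classes. For $j\notin J$, let $V_j=V$. For $j\in J$, the projection $P_j$ averages over $j$-classes, so $M=\E_jP_j$ on $V$. As $|J|\ge K/2$,
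\[
\frac1K\sum_{j\in[K]}P_j\preceq(1-\theta^2/16)I=(1-\gamma)I .
\]

\emph{Counting.} For $i\in[n]$, join two points of $X$ if they share a $j$-class for some $j\in T_i\cap J$. Let $e_i$ be the number of connected components of this graph. Then $\dim\bigcap_{j\in T_i}V_j=e_i-1$, and the disperser property gives
\begin{equation}\label{eq:dof}
\sum_{i=1}^n(e_i-1)\le W(N-1).
\end{equation}
The $i$th coordinate is constant on each component, because $i\in S_j$ for every $j\in T_i$. When $N=2$, each coordinate in which the points differ has $e_i=2$. This proves the second assertion.

For the first, list $X$ as $x^1=0,x^2,\dots,x^N$. The $j$-classes define $|J|$ partitions of $[N]$, and there are at most $N^{NK}$ possibilities for this list of partitions. The list determines the components for every $i$. If it arises from a critical set, then \eqref{eq:dof} holds. Given the list, the column $(x^1_i,\dots,x^N_i)$ has at most $2^{e_i-1}$ possible values. So there are at most $N^{NK}2^{W(N-1)}$ sets in total.
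\end{proof}

The next lemma handles all translates of a set at once. Put $L=\lfloor\log t\rfloor$. A \emph{graded hash} on $\zo^s$ is a tuple $Q=(q_1,\dots,q_L)$, where the $q_e$ are independent and $q_e$ is a uniformly random $\F_2$-linear combination of the multilinear monomials of degree exactly $e$.

\begin{lemma}[Translates come for free]\label{lem:graded}
For every $Y\subseteq\zo^s$ with $1\le|Y|\le t$,
\[
\Pr_Q\bigl[\,Q\text{ is constant on }z+Y\text{ for some }z\in\zo^s\,\bigr]\le2^{-(|Y|-1)} .
\]
\end{lemma}
\begin{proof}
Let $R_e$ be the space of functions $Y\to\F_2$ given by polynomials of degree at most $e$. Then $\dim R_0=1$. Also $\dim R_L=|Y|$, since a nonzero word orthogonal to the Reed--Muller code of degree $L$ has weight at least $2^{L+1}>t$.

For every $z$, the polynomial $q_e(z+y)-q_e(y)$ has degree less than $e$ in $y$. So if $q_e$ is constant on $z+Y$, then $q_e|_Y\in R_{e-1}$. This last event does not involve $z$. The class of $q_e|_Y$ is uniform in $R_e/R_{e-1}$, so the event has probability $2^{-(\dim R_e-\dim R_{e-1})}$. Multiplying over $e=1,\dots,L$ gives the claim.
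\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fibers}]
Let $b=\lceil8(\log t+W/K+1)\rceil$. Let $H$ consist of $H_0$ together with $b$ graded hashes of $x_{S_j}$ for each $j\in J$, all chosen independently. This map is $\ell$-local and has at most $d_0+KbL$ outputs.

By Lemma~\ref{lem:count} and the choice of $H_0$, no fiber contains a critical set of size two. Let $X$ be critical of size $N\ge3$. Deleting one point leaves a set that is not bad, so
\[
\E_j\bigl(|X_{S_j}|-1\bigr)\ge\tfrac78(N-1)-1\ge N/4 .
\]
By Lemma~\ref{lem:graded}, the probability that $H$ is constant on some translate of $X$ is at most
\[
2^{-b\sum_{j\in J}(|X_{S_j}|-1)}\le2^{-bKN/8}\le2^{-N(K\log t+W+K)} .
\]
Every critical set is a translate of one that contains $0$. By Lemma~\ref{lem:count}, some fiber contains a critical set with probability at most $\sum_{N\ge3}2^{-NK}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
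Fix $H$ from Lemma~\ref{lem:fibers}. Put $b'=\lceil6m/|J|\rceil$ and $n'=b'|J|\le6m+K$. Take $G\in\F_2^{m\times n'}$ from Lemma~\ref{lem:codes}(c). For $j\in J$, let $\tau_j$ be independent uniformly random functions with values in $\zo^{b'}$, and define
\[
F(x)=G\cdot\bigl(\tau_j(H(x),x_{S_j})\bigr)_{j\in J}.
\]
A two-round tree computes $F$ by querying $H$ and then the $n'$ table bits.

To prove $t$-wise independence, let $X$ be a nonempty set of at most $t$ inputs, and let $u_x\in\F_2^m$ be nonzero for each $x\in X$. It suffices to show that $\sum_{x\in X}\langle u_x,F(x)\rangle$ is unbiased. Let $X'$ be a nonempty intersection of $X$ with a fiber of $H$. The number of $j$-classes of $X'$ of size one is at least $2|X'_{S_j}|-|X'|$, which averages to at least $\frac34|X'|$. So some $x\in X'$ is alone in its class for at least three quarters of the $j\in J$.

The word $u_x^{\mathsf T}G$ has weight greater than $n'/4$, so it is nonzero on the block of one such $j$. No other point of $X$ uses the entry $\tau_j(H(x),x_{S_j})$. Thus the sum is a nonzero linear form in the table bits, and is unbiased.
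\end{proof}

\section{Construction of subspace dispersers}\label{sec:disp}

We now prove Theorem~\ref{thm:disp}. An expander amplifies the spectral gap, and a quantum-proof extractor then makes $W$ nearly as small as $K$. The correspondence between such extractors and matrix-valued sampling is studied in~\cite{BFS17,CW26}. We give the short argument for the direction we use.

\begin{lemma}\label{lem:amplify}
Suppose that $\frac1K\sum_jP_j\preceq(1-\gamma)I$. Let $\Gamma(v)$ be the multiset of neighbors of $v$ in a $\lambda$-expander on $[K]$, and let $\Pi_v$ be the orthogonal projection onto $\bigcap_{j\in\Gamma(v)}V_j$. Then $\frac1K\sum_v\Pi_v\preceq(\lambda^2/\gamma)I$.
\end{lemma}
\begin{proof}
Let $A=\frac1K\sum_j(I-P_j)\succeq\gamma I$. Fix $z\in V$ and put $y_j=(I-P_j)A^{-1}z$. These vectors have mean $z$, and
\[
\frac1K\sum_j\|y_j\|^2=\langle z,A^{-1}z\rangle\le\|z\|^2/\gamma .
\]
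Let $\bar y_v$ be the mean of $y_j$ over $j\in\Gamma(v)$. The eigenvalue bound, applied in each coordinate of an orthonormal basis, gives $\frac1K\sum_v\|\bar y_v-z\|^2\le\lambda^2\|z\|^2/\gamma$. Since $y_j\perp V_j$, we have $\Pi_v\bar y_v=0$. Hence $\|\Pi_vz\|\le\|z-\bar y_v\|$. Squaring and averaging over $v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
For (a), take $\lambda^2=\gamma\delta/2$. Let $T_i=\Gamma(v_i)$, where each vertex occurs at most $\lceil n/K\rceil\le2n/K$ times among $v_1,\dots,v_n$. By Lemma~\ref{lem:amplify},
\[
\sum_i\dim\bigcap_{j\in T_i}V_j\le\frac{2n}K\sum_v\tr\Pi_v\le\delta n\dim V .
\]

For (b), take $\lambda^2=\gamma/4$. Apply Theorem~\ref{thm:dpvr} with $\nu=\lceil\log n\rceil$ and $\mu=\log K$. Identify $[K]$ with $\zo^\mu$, and $[n]$ with a subset of $\zo^\nu$. Set
\[
T_i=\bigcup_{y\in\zo^\sigma}\Gamma(\Ext(i,y)),\qquad W=2^\kappa=K(\log n)^{O(1)} .
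\]
Since $\sigma=O((\log\log n)^3)$, the degree is as claimed.

Let $V_1,\dots,V_K$ satisfy the hypothesis in the definition of a subspace disperser. Let $B_i$ be the orthogonal projection onto $\bigcap_{j\in T_i}V_j$, and put $R=\sum_i\tr B_i$. Suppose that $R>W\dim V$. Define $\rho_i=B_i/R$ for $i\in[n]$, and $\rho_i=0$ otherwise. These matrices have total trace one, and
\[
\rho_i\preceq I/R\preceq2^{-\kappa}\,I/\dim V .
\]
So Theorem~\ref{thm:dpvr} applies. For every $y$, the range of $B_i$ lies in the range of $\Pi_{\Ext(i,y)}$. Hence the left side of its inequality equals $1$. By Lemma~\ref{lem:amplify}, the right side is at most $\frac14+\frac14$. This contradiction shows that $R\le W\dim V$.
\end{proof}

\section{Sumset extractors with shallow trees}\label{sec:ext}

A \emph{$u$-grid} is an array $(a_i+b_j)_{i,j\in[u]}$ with $a_i,b_j\in\zo^n$. There are at most $2^{2un}$ such arrays. Given independent sources $\mathbf X_1,\mathbf X_2$, a \emph{random grid} draws all $a_i$ from $\mathbf X_1$ and all $b_j$ from $\mathbf X_2$, independently. If both sources have min-entropy at least $k$, then two given cells of a random grid are equal with probability at most $2^{-k}$.

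\begin{lemma}\label{lem:grid}
Let $n$ be large, $0<\eps<1$ and $u=\lceil4n/\eps^2\rceil$. Let $\Lambda\colon\zo^n\to\zo^m$. Suppose that, for all sources of min-entropy at least $k$, any two distinct cells of a random $u$-grid have the same image under $\Lambda$ with probability at most $\eps/u^4$. If $h\colon\zo^m\to\zo$ is $u^2$-wise independent, then with probability at least $3/4$ the function $f=h\circ\Lambda$ is a sumset extractor with error $\eps$ for entropy $k$.
\end{lemma}
\begin{proof}
Fix a grid whose cells have distinct images. By Hoeffding's inequality, the mean of $(-1)^f$ over its cells exceeds $\eps$ in absolute value with probability at most $2e^{-\eps^2u^2/2}\le2e^{-2un}$. By a union bound, with probability at least $3/4$ this happens for no such grid. Fix such an $h$.

The expectation of $(-1)^{f(\mathbf X_1+\mathbf X_2)}$ equals the expected mean over a random grid. The cells have distinct images except with probability $\eps$. So the expectation is at most $2\eps$ in absolute value, and $f(\mathbf X_1+\mathbf X_2)$ is $\eps$-close to uniform.
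\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(a)]
Draw $f$ from Theorem~\ref{thm:main} with $m=1$ and $t=u^2$. Apply Lemma~\ref{lem:grid} with $\Lambda$ the identity and $k=4\log u+\log(1/\eps)$. With probability at least $3/4$, $f$ is the required extractor.

Now let $k'=\lceil2\log n\rceil$, so that $2^{k'}\le t$. Fix $a\ne0$ and an affine subspace of dimension $k'$. The subspace contains $2^{k'-1}\ge n^2/2$ points of which no two differ by $a$. On these points, the values $f(x)+f(x+a)$ are independent and uniform. They are all equal with probability at most $2^{1-n^2/2}$. There are at most $2^{(k'+2)n}$ choices of $a$ and the subspace, so $f$ is a directional affine disperser with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}(b)]
Let $m=\lfloor\eps n/(2c_1)\rfloor$ and $s=\lceil6c_1/\eps\rceil+2$, so that $(s-1)m>2n$ for large $n$. Corollary~\ref{cor:const}, with $t=s^2$ and $\eps/2$ in place of $\eps$, gives a random $\Lambda\colon\zo^n\to\zo^m$ computed with constant locality and depth at most $\eps n$. On an $s$-grid with distinct cells, $\Lambda$ is constant on every row with probability $2^{-ms(s-1)}<2^{-2sn}$. So we can fix $\Lambda$ for which this happens on no such grid.

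Let $\mathbf X_1,\mathbf X_2$ have min-entropy at least $k$. Put
\[
p_a(z)=\Pr[\Lambda(a+\mathbf X_2)=z],\qquad p=\E_{a\sim\mathbf X_1}\sum_zp_a(z)^2 .
\]
Two cells in the same row of a random grid have equal images with probability $p$. By convexity, $\Lambda$ is constant on one row of a random $s$-grid with probability $\E_a\sum_zp_a(z)^s\ge p^{s-1}$. The rows are independent given $b_1,\dots,b_s$. So, by convexity again, $\Lambda$ is constant on every row with probability at least $p^{s(s-1)}$. This event forces two cells to be equal, which has probability at most $s^42^{-k}$. Therefore
\[
p\le(s^42^{-k})^{1/s^2}.
\]
By symmetry, the same bound holds for two cells in one column. For cells in different rows and columns, the probability is $\sum_z(\E_ap_a(z))^2\le p$.

Thus the hypothesis of Lemma~\ref{lem:grid} holds for $k=C\log n$, where $C$ depends only on $\eps$. Take $h$ to be a uniformly random function. Composing with $h$ only changes the labels of the leaves.
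\end{proof}

\section{An explicit lower bound for adaptive trees}\label{sec:lower}

Call $f\colon\zo^n\to\zo$ \emph{$r$-balanced} if, for every linear subspace $U$ of dimension $r$,
\[
\Bigl|\E_x(-1)^{\sum_{w\in U}f(x+w)}\Bigr|\le2^{-n/4}.
\]

\begin{theorem}[Technical version of Theorem~\ref{thm:lower}]\label{thm:techlower}
Let $\ell$ be sufficiently large, $\ell\le n/8$, $q=\lfloor(\log\ell)/12\rfloor$ and $r=5q$. If $f$ is $r$-balanced and $T$ is an $\ell$-local decision tree of depth $d\le q^2n/(16\ell)$, then $|\E_x(-1)^{f(x)+T(x)}|\le2^{-n/(8\sqrt\ell)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to check that both kinds of functions are $r$-balanced.

For the inverse, we bound derivatives by character sums, as in~\cite{Car08}; such estimates are also used against constant-depth circuits in~\cite{LZ26b}. Write $\chi=(-1)^{\Tr}$ and $\phi(x)=\prod_{w\in U}(x+w)$. The polynomial $\phi$ is additive with kernel $U$, and its formal derivative is a nonzero constant $\alpha$. So $\sum_{w\in U}(x+w)^{-1}=\alpha/\phi(x)$ for $x\notin U$. The image $Y$ of $\phi$ has codimension $r$. Expanding its indicator in characters gives
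\[
\sum_{x\notin U}\chi\bigl(\alpha/\phi(x)\bigr)=2^r\sum_{y\in Y\setminus\{0\}}\chi(\alpha/y)=\sum_{\beta\in Y^\perp}\ \sum_{y\ne0}\chi(\beta y+\alpha/y).
\]
Each inner sum is a Kloosterman sum, of absolute value at most $2\cdot2^{n/2}$~\cite[Theorem~5.45]{LN97}. Including the $2^r$ points of $U$, the bias is at most $2^{r+2-n/2}\le2^{-n/4}$.

Next let $f$ be $\ell$-wise independent, and fix $U$. The bias is a mean of $2^{n-r}$ uniform signs, one for each coset of $U$. They are $8r$-wise independent, because $8r2^r\le\ell$. So the $8r$th moment of the mean is at most $(8r2^{r-n})^{4r}$. By Markov's inequality, the mean exceeds $2^{-n/4}$ in absolute value with probability at most
\[
(8r2^{r-n/2})^{4r}\le2^{-3rn/2}.
\]
There are at most $2^{rn}$ subspaces $U$, and a union bound finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:techlower}}

\begin{lemma}\label{lem:groups}
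Any list of at most $q^2$ subsets of $[n]$, each of size at most $n/8$, can be split into at most $5q$ groups such that the union of each group misses at least $n2^{-q-1}$ coordinates.
\end{lemma}
\begin{proof}
Suppose that $M\ge4q$ sets remain. At least $n/2$ coordinates lie in at most $M/4$ of them. Draw $q$ sets at random without replacement. At least $3M/4$ sets are available at every draw, so each of these coordinates is missed by all draws with probability at least $(2/3)^q$. Hence some $q$ sets together miss at least $n2^{-q-1}$ coordinates. Remove them as a group and repeat. This produces at most $q$ groups. Fewer than $4q$ sets are left, and each forms its own group.
\end{proof}

\begin{lemma}[\cite{BNS92}]\label{lem:cs}
Let $F,g_1,\dots,g_r\colon\zo^n\to[-1,1]$, where $g_a$ is invariant under translation by a subspace $U_a$. Write $\Delta_uF(x)=F(x)F(x+u)$. Then
\[
\Bigl|\E_xF(x)\prod_ag_a(x)\Bigr|^{2^r}\le\E_{u_1\in U_1,\dots,u_r\in U_r}\bigl|\E_x\Delta_{u_1}\cdots\Delta_{u_r}F(x)\bigr| .
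\]
\end{lemma}
\begin{proof}
Let $F'=F\prod_{a\ge2}g_a$. By invariance and Cauchy--Schwarz,
\[
|\E_xg_1(x)F'(x)|^2\le\E_x\bigl(\E_{u\in U_1}F'(x+u)\bigr)^2=\E_{u\in U_1}\E_x\Delta_uF(x)\prod_{a\ge2}\Delta_ug_a(x).
\]
Each $\Delta_ug_a$ is still invariant under $U_a$. The claim follows by induction and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:techlower}]
Fix a leaf of $T$, and let $g$ be the indicator of the inputs that reach it. Then $g$ is a product of at most $d$ indicators, each depending on at most $\ell$ coordinates. Bundle them $\lfloor n/(8\ell)\rfloor\ge n/(16\ell)$ at a time. This gives at most $q^2$ factors, each depending on at most $n/8$ coordinates.

Put $s=n2^{-q-1}$. By Lemma~\ref{lem:groups}, we can write $g=g_1\cdots g_r$, where $g_a$ is invariant under a coordinate subspace $U_a$ of dimension at least $s$. Unused groups contribute the constant $1$. Independent uniform vectors $u_a\in U_a$ are linearly dependent with probability at most $2^{r-s}$. Since $f$ is $r$-balanced, Lemma~\ref{lem:cs} gives
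\[
\bigl|\E_x(-1)^{f(x)}g(x)\bigr|^{2^r}\le2^{-n/4}+2^{r-s}\le2^{-s/2}.
\]
Here we used $s\le n/4$ and $s\ge4\ell^{11/12}\ge2(r+1)$. So the leaf contributes at most
\[
2^{-s/2^{r+1}}=2^{-n/2^{6q+2}}\le2^{-n/(4\sqrt\ell)}
\]
to the correlation. There are at most $2^d\le2^{n/(8\sqrt\ell)}$ leaves, and summing over them proves the theorem.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

\paragraph{Upper bounds.}
\begin{itemize}
\item Is the overhead of polynomial independence polylogarithmic? Our construction gives this from any extractor as in Theorem~\ref{thm:dpvr} with seed length $O(\log\nu)$. The extractor need not be explicit.
\item Can the constant $C$ in Theorem~\ref{thm:ext}(b) be made independent of $\eps$? Do the sumset condensers used in~\cite{GG26} also have shallow adaptive trees? Their output length is too large for our independence argument.
\item Our family is linear in its tables, so it is not cryptographically pseudorandom. Does a nonlinear version give a barrier for all natural proofs at $\ell=n^\eps$, under a standard assumption?
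\end{itemize}

\paragraph{Lower bounds.}
\begin{itemize}
\item Find an explicit function with overhead $\omega(\log^2\ell)$.
\item Find any lower bound argument for $\ell=n^\eps$ that fails for the family of Theorem~\ref{thm:main} and gives polynomial overhead for an explicit function. Such an argument is necessary for this route to log-depth circuit lower bounds.
\end{itemize}

\end{document}
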